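\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{The Rate-Distortion Function of a Moving Camera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A camera that moves at random in front of a random scene produces a video with two sources of information, the trajectory and the scene. Da Cunha, Do and Vetterli introduced this model of the plenoptic function and bounded its rate-distortion function by the rate of a code that sends the trajectory exactly. We determine the function itself in the limit of large frames.

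We first prove a separation theorem that holds in any dimension and requires no stationarity. If the scene changes slowly, every code can be replaced, at vanishing cost, by one that describes motion and scene separately and decodes by multihypothesis motion compensation. For static ergodic scenes this yields an exact formula. In the Gaussian case the formula is reverse water-filling on the spectrum of the scene, blurred by the uncertainty that the code leaves in the motion. In the original static model, sending the trajectory exactly is suboptimal at every positive distortion. Under Hamming distortion it is optimal, to leading order, to spend all of a small distortion on the motion.

For a Gaussian AR(1) reality the conclusion is reversed. At every nontrivial distortion, the rate-distortion function equals the conditional water-filling rate plus the full entropy rate of the motion, up to a vanishing number of bits per frame.
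\end{abstract}

\section{Introduction}

\subsection{Background}

The plenoptic function \cite{AB} records the light along every ray of a scene at every instant, and a video is the part of it that a moving camera reads. Video coders use this structure by dividing their output into motion vectors and picture data. The design raises two basic questions. Does the division lose anything against the best possible code? How should bits be shared between the two parts? Both are questions about the rate-distortion function of a source whose motion is itself random.

Da Cunha, Do and Vetterli \cite{CDV} proposed a source for which these questions can be posed exactly. A window of $L$ pixels slides along a wall $X$ of independent random letters. At each step it moves right with probability $p_W\le 1/2$, and left otherwise. They proved that the rate-distortion function of the resulting video, per frame, satisfies
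\begin{equation}\label{eq:old}
R_L(D)\le H_b(p_W)+(1-2p_W)R_X(D),
\end{equation}
where $H_b$ is the binary entropy. The right side is the cost of sending the trajectory exactly and the visited part of the wall approximately. It is nearly tight at $D=0$ when $L$ is large, and they concluded that motion should be coded losslessly when $D$ is small. For a wall that evolves as a Gaussian AR(1) process with coefficient $\rho$, they gave a similar upper bound for $D<(1-\rho)/(1+\rho)$. In neither case was the rate-distortion function determined.

\subsection{Prior art}

Most theory for motion-compensated coding fixes the architecture of the coder. Girod expressed the performance of hybrid and multihypothesis prediction through the characteristic function of the displacement error \cite{G87,G00}. The trade-off between motion bits and picture bits was optimized within particular coders in \cite{G94,RN,ST}, and coding a mosaic together with a camera path goes back at least to \cite{IHA}. Lossy motion coding, multihypothesis decoding and the blur factor that appears below are therefore familiar ideas. What these analyses do not provide is a converse that applies to every code. Such converses are known for composite Gaussian models of video \cite{GH} and for Markov sequences of frames \cite{CCK}, but they do not address the lossy description of a random trajectory.

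For a source with a hidden label, Gray's inequalities \cite{Gray73} place the rate-distortion function between the conditional one and the conditional one plus the label entropy. Park \emph{et al.} \cite{Prism} use this sandwich for Gaussian mixtures. Wang and G\"und\"uz \cite{WG} find the exact function of a Gaussian mixture when the distortion is below every eigenvalue of every component. Here the label is the trajectory, and the width of the sandwich is the whole motion rate that we want to determine. The result of \cite{WG} applies to the AR(1) model when $D<(1-\rho)/(1+\rho)$. It does not reach larger distortions, and it does not reach static walls, whose conditional covariances are singular.

Our main tool is pinning: revealing a few coordinates of a random vector nearly removes the correlations among the others. It was developed by Montanari \cite{Mon} and by Raghavendra and Tan \cite{RT}, and it is used to justify mean-field approximations in \cite{JKR}. Lemma~\ref{lem:pin} is a Hilbert space form of that argument.

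\subsection{Paper contributions}

An optimal code need not contain a scene and a trajectory in any recognizable form. We show that it can always be made to. The reason is that each point of the scene appears in many frames, so that the camera position in one typical frame cannot say much more about the scene than the code already does. This leads to the following results.

\begin{enumerate}
\item Separate coding of motion and scene is asymptotically optimal for every slowly changing reality and every trajectory with bounded steps (Theorem~\ref{thm:sep}).
\item For a static ergodic wall, the limit of $R_L(D)$ is given by an optimization over two independent test channels (Theorem~\ref{thm:static}). For a Gaussian wall we solve the scene part in closed form (Theorem~\ref{thm:gauss}), and for a jittering camera we solve both parts (Example~\ref{ex:jitter}).
\item For $p_W>0$, the bound (\ref{eq:old}) is strict at every $D>0$, even as $L\to\infty$ (Corollary~\ref{cor:strict}). We find the true leading behavior at small Hamming distortion (Theorem~\ref{thm:ham}). It reverses the allocation suggested in \cite{CDV}.
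\item For the AR(1) reality, and for a planar camera with drift, lossless motion coding is asymptotically optimal at every distortion $0<D<1$ (Theorem~\ref{thm:dyn}).
\end{enumerate}

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:sep} proves the separation theorem. Sections~\ref{sec:static} and~\ref{sec:dyn} treat static and dynamic realities, and Section~\ref{sec:conc} lists what remains open.

\section{Definitions and Problem Setup}\label{sec:setup}

\subsection{Model}

Fix a dimension $d$ and a step bound $B$. A frame is an array indexed by $\Lambda=\{0,\dots,L-1\}^d$.

\begin{definition}
A \emph{trajectory} is a process $W$ with $W_0=0$ whose increments $N_t=W_t-W_{t-1}$ lie in $\{-B,\dots,B\}^d$. A \emph{reality} is a random field $X=(X^{(t)}_i:i\in\Z^d,\ t\ge0)$ independent of $W$. The \emph{video} is the sequence of frames
\[
V_t(j)=X^{(t)}_{W_t+j},\qquad j\in\Lambda .
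\]
A reality that does not depend on $t$ is \emph{static}, and is also called a \emph{wall}.
\end{definition}

The \emph{Bernoulli walk} of \cite{CDV} has $d=B=1$ and independent increments equal to $1$ with probability $p_W$ and to $-1$ otherwise. We write $V^T=(V_1,\dots,V_T)$, and likewise $W^T$. When the increments are stationary, $h_W$ denotes their entropy rate. Logarithms are natural, and $\avg$ denotes an arithmetic mean.

\subsection{The video coding problem}

We allow two kinds of letter distortion $\delta$.
\begin{itemize}
\item[(F)] The source alphabet $\X$ is finite. The reproduction alphabet is finite or a compact interval, $\delta$ is continuous with values in $[0,1]$, and every letter has a reproduction of zero distortion.
\item[(S)] The letters are real, $\E(X_i^{(t)})^2\le1$, and $\delta$ is squared error.
\end{itemize}
The distortion between frames or videos is the average over pixels, and is also written $\delta$. A \emph{description} of a random variable is the output of a channel applied to it. Let
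\[
R_{V^T}(D)=\inf\Big\{\tfrac1T I(V^T;\hat V^T):\ \E\,\delta(V^T,\hat V^T)\le D\Big\},
\]
where $\hat V^T$ ranges over descriptions of $V^T$, which we call \emph{codes}. Rates are thus per frame and distortions per pixel. If $X$ and the increments are stationary, so is $V$. Then $R_L(D)=\lim_T R_{V^T}(D)$ exists by subadditivity and is convex \cite{Berger}. We often use its Lagrangian form
\[
J_L(\lambda)=\inf_D\,[R_L(D)+\lambda D]=\lim_{T\to\infty}\ \inf_{\hat V^T}\Big[\tfrac1T I(V^T;\hat V^T)+\lambda\,\E\,\delta(V^T,\hat V^T)\Big].
\]
For $D>0$ one recovers $R_L(D)=\sup_{\lambda\ge0}[J_L(\lambda)-\lambda D]$.

\subsection{Properties of posterior means}

In case (F) we identify letters with the unit vectors of $\mathbb R^{\X}$, so that a posterior mean is a posterior distribution. For a distribution $\mu$ let $\beta(\mu)=\min_{\hat x}\sum_x\mu(x)\delta(x,\hat x)$, and let $\psi(\mu)$ be a minimizer. The function $\beta$ is $1$-Lipschitz for the $\ell^1$ norm. In case (S) let $\psi(\mu)=\mu$. We apply $\psi$ to frames pixel by pixel.

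Put $\|Z\|^2=\avg_j|Z(j)|^2$, and call a random frame \emph{normalized} if $\E\|Z\|^2\le1$. In case (S) we always take reproductions to be normalized. This loses nothing, since a reproduction can be replaced by the conditional mean of the source given that reproduction.

Two estimates follow from the Cauchy--Schwarz inequality, with a constant $C$ that depends only on $|\X|$ (and is absolute in case (S)). First, for normalized source frames $Z,Z'$ and a reproduction $\hat V$,
\begin{equation}\label{eq:stab}
|\E\,\delta(Z,\hat V)-\E\,\delta(Z',\hat V)|\le C\,(\E\|Z-Z'\|^2)^{1/2}.
\end{equation}
Second, let $\hat V$ be measurable for a $\sigma$-field $\F$. Let $\mu$ be normalized, distribution-valued in case (F), and conditionally independent of $Z$ given $\F$. Then
\begin{equation}\label{eq:plug}
\E\,\delta(Z,\psi(\mu))\le \E\,\delta(Z,\hat V)+C\,(\E\|\mu-\E[Z|\F]\|^2)^{1/2}.
\end{equation}
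Indeed, the excess of $\psi(\mu)$ over the Bayes decision is at most twice the $\ell^1$ error of $\mu$ in case (F), and is the squared error of $\mu$ in case (S).

Let $\tau_w$ be the cyclic shift, $(\tau_wZ)(j)=Z(j+w \bmod L)$. It is a linear isometry.

\begin{lemma}[Pinning]\label{lem:pin}
Let $Z$ be a normalized frame, $\xi_1,\dots,\xi_n$ random elements of a finite subset of $\Z^d$, $\mathcal G$ a $\sigma$-field, and $s$ a positive integer. There is a nonrandom set $P$ of at most $s$ indices such that $\F=\mathcal G\vee\sigma(\xi_t:t\in P)$ satisfies, for every $t$,
\[
\E\big\|\,\E[\tau_{\xi_t}Z|\F]-\E[\tau_{\xi_t}|\F]\ \E[Z|\F]\,\big\|^2\le 1/s .
\]
\end{lemma}

\begin{IEEEproof}
Start with $P$ empty. For the current $\F$ put $e_t=\E[Z|\F,\xi_t]-\E[Z|\F]$. If $\E\|e_t\|^2>1/s$ for some $t$, add $t$ to $P$. By orthogonality this raises $\E\|\E[Z|\F]\|^2$ by more than $1/s$. That quantity lies in $[0,1]$, so the process stops within $s$ steps. The difference in the lemma equals $\E[\tau_{\xi_t}e_t|\F]$, whose mean square is at most $\E\|e_t\|^2$.
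\end{IEEEproof}

\section{Separation of Motion and Scene}\label{sec:sep}

\subsection{Key frames and pins}\label{sec:keys}

The following construction applies to any code $\hat V^T$ and is used in both converses for slow realities. Suppose that
\begin{equation}\label{eq:slow}
\E|X_i^{(t+1)}-X_i^{(t)}|^2\le\eta\qquad\text{for all }i,t.
\end{equation}
Fix positive integers $s,k,n$ with $n$ a multiple of $k$. Cut time into \emph{segments} $an<t\le(a+1)n$, $a=0,1,\dots$, the last of which may be shorter. The \emph{key frame} of segment $a$ is $Z^a=V_{an}$. For $t$ in that segment put
\[
\xi_t=W_t-W_{an},\qquad \tilde V_t=\tau_{\xi_t}Z^a .
\]
The frames $V_t$ and $\tilde V_t$ show the same sites, except at a fraction at most $dnB/L$ of the pixels. Since $X$ and $W$ are independent,
\begin{equation}\label{eq:cyc}
\E\|V_t-\tilde V_t\|^2\le\alpha^2:=n^2\eta+4dnB/L .
\end{equation}

The \emph{skeleton} is the sequence $W_k,W_{2k},\dots$ up to time $T$. Let $\mathcal G$ be generated by $\hat V^T$ and the skeleton. In each segment apply Lemma~\ref{lem:pin} to $Z^a$ and the shifts $\xi_t$, and call the resulting $\sigma$-field $\F_a$. With
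\[
\hat Z^a=\E[Z^a|\F_a],\qquad \mu_t=\E[\tau_{\xi_t}|\F_a]\,\hat Z^a,
\]
we have
\begin{equation}\label{eq:fact}
\E\|\E[\tilde V_t|\F_a]-\mu_t\|^2\le1/s .
\end{equation}
Let $\Sigma$ consist of the skeleton and all pinned shifts, and let $M=(\hat V^T,\Sigma)$. Given the skeleton, a pin has at most $(2kB+1)^d$ values. Hence
\begin{equation}\label{eq:sigma}
H(\Sigma)\le\sum_{1\le b\le T/k}H(W_{bk}-W_{(b-1)k})+\lceil T/n\rceil\, sd\ln(2kB+1).
\end{equation}
Independence of $X$ and $W$ also gives
\begin{equation}\label{eq:split}
I(W;M)+I(X;M)\le I(X,W;M)\le I(V^T;\hat V^T)+H(\Sigma).
\end{equation}

\subsection{The separation theorem}

By (\ref{eq:fact}), a decoder needs only the posterior of the key frame and the posterior of each shift, and not their joint law. It remains to show that these can be produced by separate encoders.

\begin{definition}
A \emph{separated code} consists of a discrete header $Q$, which is a description of $(X,W)$, and two further descriptions $U$ and $Y$ with
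\[
P_{U,Y|Q,X,W}=P_{U|Q,W}\,P_{Y|Q,X}.
\]
Its reproduction is a function of $(Q,U,Y)$. Its rate is $\frac1T[H(Q)+I(W;U|Q)+I(X;Y|Q)]$.
\end{definition}

\begin{theorem}\label{thm:sep}
For every $\epsilon>0$ there is $\eta>0$, depending only on $\epsilon,d,B$ and, in case (F), on $|\X|$, with the following property. Let $W$ be any trajectory, let $X$ be any reality satisfying (\ref{eq:slow}), and let $L,T\ge1/\eta$. For every code of rate $R$ and distortion $D$ there is a separated code with
\[
\text{rate}\le R+\epsilon,\qquad \text{distortion}\le D+\epsilon,\qquad H(Q)\le\epsilon T .
\]
In this code $Y$ is a list of reference frames $Y^a$, one for each segment, and $U$ lists $s$ motion vectors for each frame. Frame $t$ of segment $a$ is reproduced as
\begin{equation}\label{eq:dec}
\psi\Big(\frac1s\sum_{l=1}^s\tau_{U_{t,l}}Y^a\Big).
\end{equation}
The number $s$ and the segment length depend only on the same parameters as $\eta$.
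\end{theorem}

\begin{IEEEproof}
Use the construction above, with $T\ge n$. Put $Y^\circ=(\hat Z^a)_a$. For $t$ in segment $a$, draw $U^\circ_{t,1},\dots,U^\circ_{t,s}$ independently from the conditional law of $\xi_t$ given $\F_a$, using fresh randomness. The frame $\mu^\circ_t=\frac1s\sum_l\tau_{U^\circ_{t,l}}\hat Z^a$ is an average of $s$ conditionally independent samples with mean $\mu_t$. So $\E\|\mu_t^\circ-\mu_t\|^2\le1/s$. By (\ref{eq:stab}), (\ref{eq:plug}), (\ref{eq:cyc}) and (\ref{eq:fact}),
\begin{equation}\label{eq:circ}
\avg_t\E\,\delta(\tilde V_t,\psi(\mu_t^\circ))\le D+C\alpha+2C/\sqrt s .
\end{equation}

The skeleton is $\F_a$-measurable, so each error $U^\circ_{t,l}-\xi_t$ lies in $\{-2kB,\dots,2kB\}^d$. Let $\Theta_a$ be the empirical distribution of the vectors $(U^\circ_{t,l}-\xi_t)_{l\le s}$ as $t$ runs over segment $a$. Take $Q=(\Sigma,(\Theta_a)_a)$. By (\ref{eq:sigma}) and the usual count of types,
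\[
H(\Sigma)+\sum_aH(\Theta_a)\le T\epsilon',\qquad
\epsilon':=\Big(\frac1k+\frac{2s}n\Big)d\ln(2kB+1)+\frac2n(4kB+1)^{ds}\ln(n+1).
\]
Given $(X,W,Q)$, now draw $U$ from $P_{U^\circ|Q,W}$ and, independently, $Y$ from $P_{Y^\circ|Q,X}$. This is a separated code. The triple $(W,Q,U)$ has the law of $(W,Q,U^\circ)$, and $(X,Q,Y)$ has the law of $(X,Q,Y^\circ)$.

\emph{Distortion.} By the first identity of laws, the errors $U_{t,l}-\xi_t$ have empirical distribution $\Theta_a$ in segment $a$. Shifting both frames gives
\[
\delta\Big(\tilde V_t,\psi\Big(\frac1s\sum_l\tau_{U_{t,l}}Y^a\Big)\Big)
=\delta\Big(Z^a,\psi\Big(\frac1s\sum_l\tau_{U_{t,l}-\xi_t}Y^a\Big)\Big).
\]
The sum of these terms over the segment is thus a function of $(Z^a,Y^a,\Theta_a)$, and hence of $(X,Q,Y)$. By the second identity of laws, its mean is the same as for $(U^\circ,Y^\circ)$. So (\ref{eq:circ}) holds for the new code as well. One more use of (\ref{eq:stab}) bounds its distortion with respect to $V^T$ by $D+2C\alpha+2C/\sqrt s$.

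\emph{Rate.} Let $M^+=(M,U^\circ,Q)$, which determines $Y^\circ$. Given $M$, the variable $U^\circ$ is independent of $(X,W)$. Therefore
\begin{align*}
I(W;U|Q)+I(X;Y|Q)&\le I(W;M^+)+I(X;M^+)\le I(X,W;M^+)\\
&\le I(X,W;M)+\sum_aH(\Theta_a)\le TR+T\epsilon' .
\end{align*}
The total rate is at most $R+2\epsilon'$. Choose $s$ large, then $k$, then $n$, and finally $\eta$ small.
\end{IEEEproof}

\begin{remark}
The encoder need not be given $(X,W)$, since it can draw this pair from its conditional law given $V^T$. With common randomness, the descriptions $U$ and $Y$ can be sent at the stated rates plus a logarithmic overhead \cite{LEG}. No identifiability of the motion is required.
\end{remark}

\begin{remark}
The proof treats each segment through its own key frame and shifts. It therefore applies unchanged to several cameras, or to a picture made of tiles that have their own trajectories. The loss in rate is then $\epsilon$ per tile and per frame.
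\end{remark}

\section{Information Rates for a Static Reality}\label{sec:static}

\subsection{The rate-distortion function}

In this section the wall is stationary and ergodic. The increments are stationary and totally ergodic, meaning that their consecutive $k$-blocks form an ergodic sequence for every $k$. We assume one of the following.
\begin{itemize}
\item $d=1$. We then put $v=|\E N_1|$.
\item $d>1$, and the expected number of sites visited up to time $T$ is $o(T)$. We then put $v=0$.
\end{itemize}
The Bernoulli walk has $v=1-2p_W$. The second case includes all centered random walks on $\Z^2$ with bounded steps.

Under these assumptions the header of Theorem~\ref{thm:sep} should be unnecessary, because empirical distributions are predictable. We expect an optimal code to pass blocks of the trajectory through one channel and blocks of the wall through another, paying for $v$ wall letters per frame.

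To state this, let $X^{[m]}$ be the wall restricted to $\{0,\dots,m-1\}^d$. Let $U$ be a description of $W^k$ \emph{that determines the endpoint $W_k$}. Let $Y$ be a description of $X^{[m]}$ with finite mutual information, produced independently of $U$. Let $\Delta(U,Y)$ be the least expected distortion with which the $k$ frames $\tau_{W_u}X^{[m]}$, $1\le u\le k$, can be reproduced from $(U,Y)$. Here the shifts are taken modulo $m$. Define
\[
J^{k,m}(\lambda)=\inf_{U,Y}\Big[\frac{I(W^k;U)}k+v\,\frac{I(X^{[m]};Y)}{m^d}+\lambda\,\Delta(U,Y)\Big],
\qquad
\epsilon_k=\frac{H(W_k)+H(W^k)}k-h_W .
\]
Then $\epsilon_k\to0$, and $\epsilon_k=O(\ln k/k)$ for independent increments.

\begin{theorem}\label{thm:static}
For every $\lambda\ge0$, the limit $J_\infty(\lambda)=\lim_LJ_L(\lambda)$ exists and equals $\sup_LJ_L(\lambda)$. For every $k$,
\begin{equation}\label{eq:sandwich}
J_\infty(\lambda)\le\liminf_{m\to\infty}J^{k,m}(\lambda)\le\limsup_{m\to\infty}J^{k,m}(\lambda)\le J_\infty(\lambda)+\epsilon_k .
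\end{equation}
Consequently, for every $D>0$,
\[
\lim_{L\to\infty}R_L(D)=\sup_LR_L(D)=R_\infty(D):=\sup_{\lambda\ge0}[J_\infty(\lambda)-\lambda D].
\]
\end{theorem}

\begin{IEEEproof}
We first treat case (F). Write $h_X$ for the entropy rate of the wall. We prove that
\begin{align}
J_L(\lambda)&\le J^{k,m}(\lambda)+2\lambda dkB/m\qquad\text{for all }L,\label{eq:ach}\\
\liminf_LJ_L(\lambda)&\ge J^{k,m}(\lambda)-\epsilon_k-v\Big(\frac{H(X^{[m]})}{m^d}-h_X\Big)-2\lambda dkB/m .\label{eq:conv}
\end{align}

\emph{Achievability.} Fix $(U,Y)$. Pass the consecutive $k$-blocks of increments independently through the channel of $U$. The outputs determine the skeleton. Tile the wall by cubes of side $m$, with a uniformly random offset known to the decoder. Pass each cube that meets some $W_{bk}+\Lambda$ through the channel of $Y$. The expected number of such cubes is $vT/m^d+o(T)$. For a memoryless channel, the information of several outputs is at most the sum of the individual informations. So the rate is at most $I(W^k;U)/k+vI(X^{[m]};Y)/m^d+o(1)$.

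To reproduce pixel $j$ of frame $bk+u$, find the cube containing $W_{bk}+j$ and the position $i$ of that site within it. Apply the optimal rule for pixel $i$ of $\tau_{W_u}X^{[m]}$. The position $i$ is uniform and independent of the trajectory and of the content of the cube. Unless it is within $kB$ of a face, the cyclic shift agrees with the true shift. The distortion is therefore at most $\Delta(U,Y)+2dkB/m$, which proves (\ref{eq:ach}).

\emph{Converse.} Apply Section~\ref{sec:keys} to an arbitrary code, with $\eta=0$ and $T$ a multiple of $n$. Keep $k$ and $m$ fixed. Below, $o(1)$ denotes terms that vanish, uniformly in the code, when $T$, $L$, $n$ and $s$ tend to infinity in this order.

In segment $a$, let $\nu_{a,b}$ be the conditional law, given $\F_a$, of the $b$th block of $k$ increments. For $j\in\{0,\dots,L-m\}^d$, let $\nu'_{a,j}$ be the conditional law, given $\F_a$, of the cube of side $m$ in $Z^a$ with corner $j$. Put
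\[
\bar H=\E\avg_{a,b}H(\nu_{a,b}),\qquad
\bar H'=\E\avg_{a,j}H(\nu'_{a,j}),\qquad
\bar\Delta=\E\avg_{t,j}\beta(\mu_t(j)),
\]
where the last average is over all frames and pixels.

\emph{Step 1: distortion and motion rate.} No $\F_a$-measurable reproduction of $\tilde V_t$ beats the Bayes rule. So (\ref{eq:stab}), (\ref{eq:cyc}) and (\ref{eq:fact}) give
\begin{equation}\label{eq:s1}
\E\,\delta(V^T,\hat V^T)\ge\bar\Delta-o(1).
\end{equation}
Since $\F_a\subset\sigma(M)$, subadditivity of entropy gives
\begin{equation}\label{eq:s2}
I(W;M)/T\ge h_W-\bar H/k .
\end{equation}

\emph{Step 2: scene rate.} We claim that
\begin{equation}\label{eq:s3}
I(X;M)/T\ge v\,(h_X-\bar H'/m^d)-o(1).
\end{equation}
Only $d=1$, $v>0$ needs proof, and by reflection we may take $\E N_1=v$. We use Shearer's inequality \cite{CGFS}: if each index of a set $A$ lies in at least $\Gamma$ of the sets $A_a$, then $\Gamma H(X_A)\le\sum_aH(X_{A_a})$.

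Fix $0<\epsilon<1/3$. Call $a$ \emph{regular} if $|W_{an+u}-W_{an}-vu|\le\epsilon L$ for all $0\le u\le L/v$. By the ergodic theorem, the probability $\pi_L$ that $a$ is not regular tends to $0$ as $L\to\infty$. It does not depend on $a$.

For a site $i\ge L$, let $a(i)$ be the first $a$ with $W_{an}>i-L$. Then $W_{a(i)n}\le i-L+nB$, and each $a$ equals $a(i)$ for at most $nB$ sites. If $a(i)$ is regular, site $i$ is visible at time $a(i)n+u$ whenever $\epsilon L\le vu\le(1-\epsilon)L-nB$. If also $a(i)n\le T-n-L/v$ and $L$ is large, site $i$ therefore lies in at least
\[
\Gamma=(1-3\epsilon)L/(vn)
\]
key frames. Since $W_T/T\to v$ in mean, the expected number of sites of $[0,vT)$ that lie in fewer than $\Gamma$ key frames is at most $TB\pi_L+o(T)$.

The positions of the key frames are functions of $M$. Applying Shearer's inequality conditionally on $M$,
\[
H(X_{[0,vT)}|M)\le\frac1\Gamma\sum_aH(Z^a|M)+(TB\pi_L+o(T))\ln|\X| .
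\]
A second application, to the windows of length $m$ in $Z^a$, gives
\[
H(Z^a|M)\le H(Z^a|\F_a)\le\frac Lm\,\E\avg_jH(\nu'_{a,j})+2m\ln|\X| .
\]
There are $T/n$ key frames, and $H(X_{[0,vT)})\ge vTh_X$. As $\epsilon$ is arbitrary, (\ref{eq:s3}) follows.

\emph{Step 3: each segment supplies a pair $(U,Y)$.} Fix $a$ and a realization of $\F_a$. Regard blocks of increments as paths starting at $0$. Let $\pi$ be the law of $W^k$, let $\bar\nu=\avg_b\nu_{a,b}$, and let $\gamma\ge0$ be the least number with $(1-\gamma)\bar\nu\le\pi$.

Define a pair $(W^k,U)$ as follows. With probability $1-\gamma$, let $U$ be a uniform index $b$ and draw $W^k$ from $\nu_{a,b}$. Otherwise draw $W^k$ from $(\pi-(1-\gamma)\bar\nu)/\gamma$ and let $U=W^k$. Then $W^k$ has law $\pi$. Also $U$ determines $W_k$, because the skeleton is $\F_a$-measurable. Finally,
\[
H(W^k|U)=(1-\gamma)\avg_bH(\nu_{a,b}).
\]
Define $\gamma'$ and a description $Y$ of $X^{[m]}$ in the same way from the laws $\nu'_{a,j}$.

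Suppose that $U=b$, $Y=j$, and that pixel $i$ is at distance at least $kB$ from the faces of the cube. The posterior of that pixel of $\tau_{W_u}X^{[m]}$ is then
\[
\sum_w\nu_{a,b}(W_u=w)\,\hat Z^a(j+i+w).
\]
This is pixel $j+i$ of a fixed cyclic shift of $\mu_t$, where $t$ is the $u$th time of block $b$. The law of $j+i$, for uniform $j$, is within $dm/L$ of the uniform law on $\Lambda$ in total variation. Hence
\[
\Delta(U,Y)\le\avg_{t\text{ in segment }a}\ \avg_{j\in\Lambda}\beta(\mu_t(j))+\frac{2dkB}m+\frac{dm}L+\gamma+\gamma' .
\]

The measure $\bar\nu$ is the conditional expectation, given $\F_a$, of the empirical distribution of $n/k$ blocks. Total ergodicity and Jensen's inequality show that $\E|\bar\nu-\pi|_1\to0$ as $n\to\infty$, uniformly in $a$ and in the code. Moreover $\bar\nu\ll\pi$, so $\gamma$ is at most $|\bar\nu-\pi|_1$ divided by the least positive mass of $\pi$. Thus $\E\gamma=o(1)$. Since $Z^a$ has the law of $X^{[L]}$, ergodicity of the wall gives $\E\gamma'=o(1)$ in the same way.

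Insert $(U,Y)$ in the definition of $J^{k,m}$, and average over $a$ and over the realization of $\F_a$. We obtain
\begin{equation}\label{eq:s4}
J^{k,m}(\lambda)\le\frac{H(W^k)-\bar H}k+v\,\frac{H(X^{[m]})-\bar H'}{m^d}+\lambda\bar\Delta+\frac{2\lambda dkB}m+o(1).
\end{equation}
By (\ref{eq:sigma}), $H(\Sigma)/T\le H(W_k)/k+o(1)$. Combining this with (\ref{eq:split}) and (\ref{eq:s1})--(\ref{eq:s4}) proves (\ref{eq:conv}).

\emph{Conclusion.} Letting $m\to\infty$ in (\ref{eq:ach}) and (\ref{eq:conv}) gives
\begin{equation}\label{eq:chain}
\sup_LJ_L\le\liminf_mJ^{k,m}\le\limsup_mJ^{k,m}\le\liminf_LJ_L+\epsilon_k .
\end{equation}
In case (S), replace each letter $X_i$ by a finite-valued function $X'_i$ of it, with $|X'_i|\le|X_i|$ and $\E(X_i-X_i')^2\le\epsilon^2$. A description of either wall is also a description of the other, and passing from $X$ to $X'$ cannot raise its information. By (\ref{eq:stab}), both $J_L$ and $J^{k,m}$ change by at most $C\lambda\epsilon$, whatever $L,k,m$ are. After rescaling $\delta$, the quantized wall belongs to case (F). So (\ref{eq:chain}) holds in case (S) too.

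Letting $k\to\infty$ in (\ref{eq:chain}) shows that $J_\infty$ exists and equals the supremum, and (\ref{eq:sandwich}) follows. Finally, $J_L(\lambda)-\lambda D\le R_L(D)\le R_\infty(D)$ for every $\lambda$, which gives the last assertion.
\end{IEEEproof}

\begin{remark}
In case (F), $J^{k,m}$ is a finite optimization, and (\ref{eq:ach})--(\ref{eq:conv}) bound its distance from $J_\infty$ explicitly. So $J_\infty$ can be computed to any prescribed accuracy for the model of \cite{CDV}.
\end{remark}

\subsection{The Gaussian wall}

A decoder that is unsure of the camera position averages over the possible positions, and this acts on the wall as a filter. Bits spent on frequencies that the filter removes are wasted. For a description $U$ of $W^k$, the mean power gain of the filter is
\[
g_U(\omega)=\frac1k\sum_{u=1}^k\E\Big|\,\E\big[e^{\ii\omega\cdot W_u}\,\big|\,U\big]\Big|^2\in[0,1].
\]
Integrals over frequency are normalized to have total mass one, and $\ln^+=\max(\ln,0)$.

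\begin{theorem}\label{thm:gauss}
Let the wall be Gaussian with mean zero, variance one and continuous spectral density $S$, and let $\delta$ be squared error. Then $R_\infty$ is the closed nonincreasing lower convex envelope of the points
\begin{align}
R&=\frac{I(W^k;U)}k+\frac v2\int\ln^+\frac{S\,g_U}\theta,\label{eq:GR}\\
D&=\int S\,(1-g_U)+\int\min(\theta,S\,g_U),\label{eq:GD}
\end{align}
where $k\ge1$, $\theta>0$, and $U$ is a description of $W^k$ that determines $W_k$. Restricting to one value of $k$ raises the envelope by at most $\epsilon_k$.
\end{theorem}

\begin{IEEEproof}
Fix $\lambda>0$ and $U$. Write $A_u=\E[\tau_{W_u}|U]$ and $\hat X=\E[X^{[m]}|Y]$. By independence, the best reproduction of frame $u$ is $A_u\hat X$. Thus
\[
\Delta(U,Y)=1-m^{-d}\,\E|G^{1/2}\hat X|^2,\qquad G=\avg_u\E\,A_u^{\mathsf T}A_u .
\]
The matrix $G$ is circulant, its eigenvalues are the values of $g_U$ at the Fourier frequencies, and $0\le G\le I$.

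Now $G^{1/2}\hat X$ is the least squares estimate of the Gaussian vector $G^{1/2}X^{[m]}$. Let $K$ be the covariance of $X^{[m]}$. Reverse water-filling \cite{Berger} gives
\[
\inf_Y\Big[v\,\frac{I(X^{[m]};Y)}{m^d}+\lambda\Delta(U,Y)\Big]=\lambda-m^{-d}\Tr\Psi(G^{1/2}KG^{1/2}),
\]
where
\[
\Psi(x)=\sup_{r\ge0}\,[\lambda x(1-e^{-2r})-vr].
\]

The function $\Psi$ is $\lambda$-Lipschitz. The Toeplitz matrix $K$ differs from the circulant with symbol $S$ by $o(m^{d/2})$ in Hilbert--Schmidt norm. (This is clear for a trigonometric polynomial $S$, and follows in general by uniform approximation.) By the Hoffman--Wielandt inequality, replacing $K$ by that circulant changes the normalized trace by $o(1)$, uniformly in $U$. What remains is a Riemann sum for $\int\Psi(Sg_U)$. It converges uniformly in $U$, since the $g_U$ are trigonometric polynomials of degree at most $2kB$ with values in $[0,1]$. Therefore
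\[
\lim_mJ^{k,m}(\lambda)=\inf_U\Big[\frac{I(W^k;U)}k+\lambda-\int\Psi(Sg_U)\Big].
\]
The supremum defining $\Psi(x)$ is attained at $r=\frac12\ln^+(x/\theta)$ with $\theta=v/(2\lambda)$, or is approached as $\theta\to0$ if $v=0$. So the right side is the infimum of $R+\lambda D$ over the points (\ref{eq:GR})--(\ref{eq:GD}) with the given $k$. Apply (\ref{eq:sandwich}).
\end{IEEEproof}

\begin{example}[Panning with jitter]\label{ex:jitter}
Let $d=1$ and $W_t=vt+b_t-b_0$, where $v\ge0$ is an integer and the $b_t$ are independent fair bits. Revealing $b_0$ and $b_k$ costs $O(1/k)$ in rate and can only increase $g_U$, so we may assume that $U$ includes them. With $q_u=\Pr\{b_u=1|U\}$,
\[
g_U(\omega)=1-4\varepsilon(1-\varepsilon)\sin^2(\omega/2),\qquad\text{where }\ \varepsilon(1-\varepsilon)=\avg_u\E\,q_u(1-q_u),\quad \varepsilon\le\tfrac12 .
\]
Since $H_b(q)$ is a concave function of $q(1-q)$, we have $I(W^k;U)/k\ge\ln2-H_b(\varepsilon)-O(1/k)$. A binary symmetric channel attains this bound. Hence $R_\infty$ is the envelope of (\ref{eq:GR})--(\ref{eq:GD}) over just two real parameters $(\varepsilon,\theta)$, with motion rate $\ln2-H_b(\varepsilon)$. For a white wall and $\theta\le(1-2\varepsilon)^2$, the points are
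\[
R=\ln2-H_b(\varepsilon)+v\ln(1-\varepsilon)+\frac v2\ln\frac1\theta,\qquad D=2\varepsilon(1-\varepsilon)+\theta .
\]
\end{example}

\subsection{Lossy coding of the Bernoulli walk}

We return to the Bernoulli walk, with $0<p_W\le1/2$, and write $\bar p=p_W(1-p_W)$. A simple lossy description uses $k=2$. It reports the step pairs $(1,1)$ and $(-1,-1)$ exactly, and it exchanges $(1,-1)$ and $(-1,1)$ with probability $\varepsilon$. The endpoint is preserved. The rate is
\begin{equation}\label{eq:flip}
I(W^2;U)/2=H_b(p_W)-\bar p\,H_b(\varepsilon),
\end{equation}
and the reported position is wrong in an expected fraction $\bar p\varepsilon$ of the frames.

\begin{corollary}\label{cor:strict}
For every stationary ergodic wall and every $D>0$,
\[
\sup_LR_L(D)<H_b(p_W)+(1-2p_W)R_X(D).
\]
\end{corollary}

\begin{IEEEproof}
Use the description above together with any $Y$, and let the decoder take the reported positions at face value. Compared with exact motion, the distortion rises by at most $4\bar p\varepsilon$ and the rate falls by $\bar pH_b(\varepsilon)$. Since $H_b(\varepsilon)/\varepsilon\to\infty$, (\ref{eq:sandwich}) gives
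\[
J_\infty(\lambda)<H_b(p_W)+\inf_{D'}[vR_X(D')+\lambda D']
\]
for every $\lambda\ge0$. Take a $\lambda$ that attains the supremum defining $R_\infty(D)$.
\end{IEEEproof}

For finite alphabets the gap already appears in the leading correction at $D=0$. One wrong position spoils only a fraction $c<1$ of a frame, so errors in the trajectory are a cheap way to save entropy.

\begin{theorem}\label{thm:ham}
Let the wall be i.i.d. on a finite alphabet, with $c=\Pr\{X_0\ne X_1\}>0$, and let $\delta$ be Hamming distortion. Put $H_0=H_b(p_W)+(1-2p_W)H(X_0)$. As $D\to0$,
\[
R_\infty(D)=H_0-\frac1c\,D\ln\frac1D+O(D).
\]
This is attained by a code that describes the wall without loss.
\end{theorem}

\begin{IEEEproof}
Take $Y=X^{[m]}$ and the description (\ref{eq:flip}). The distortion is at most $c\bar p\varepsilon$ and the rate is $H_0-\bar pH_b(\varepsilon)$. Choosing $c\bar p\varepsilon=D$ proves the upper bound.

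For the lower bound take any $(U,Y)$ with $m>2k$, and write $\Delta=\Delta(U,Y)$. Constants in $O(\cdot)$ now depend only on $c$ and $|\X|$. Let $q_u$ be the posterior law of $W_u$ given $U$, with mode $w_u^*$, and put $e=1-q_u(w_u^*)$. Let $x_i^*$ be the posterior mode of $X_i$ given $Y$, and put $f=\Pr\{X_i\ne x_i^*|Y\}$. Expectations include a uniform choice of $u$ and $i$, and sites are taken modulo $m$.

Revealing the trajectory to the decoder shows that $\E f\le\Delta$. If the wall is revealed instead, the posterior of pixel $j$ is $\mu=\sum_wq_u(w)X_{j+w}$, with letters regarded as unit vectors. Since $\beta(\mu)\ge(1-|\mu|^2)/2$,
\[
\Delta\ge\frac c2\,\E\Big[1-\sum_wq_u(w)^2\Big]\ge\frac c2\,\E e .
\]
Put $\kappa=\min(1-c,1/4)$. The events $e>\kappa$ and $f>\kappa$ have probability $O(\Delta)$. Let $\bar e=\E[e;e\le\kappa]$ and $\bar f=\E[f;f\le\kappa]$, both of which are $O(\Delta)$.

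Consider pixel $j$ of frame $u$, and let $i=j+w_u^*$. If $e\le\kappa$ and $f\le\kappa$, the letter $x_i^*$ has posterior probability at least $9/16$ and is the Bayes decision. Its error probability is
\[
(1-e)f+\sum_{w\ne w_u^*}q_u(w)\Pr\{X_{i+w-w_u^*}\ne x_i^*\,|\,Y\}.
\]
For any $z\not\equiv0$ modulo $m$,
\[
\Pr\{X_{i+z}\ne x_i^*,\ f\le\kappa\}\ge c-\E f-\Pr\{f>\kappa\}=c-O(\Delta).
\]
As $U$ and $Y$ are independent, it follows that $\Delta\ge(1-\kappa-O(\Delta))\bar f+(c-O(\Delta))\bar e$. Because $1-\kappa\ge c$,
\begin{equation}\label{eq:ef}
\bar e+\bar f\le\Delta/c+O(\Delta^2).
\end{equation}

Given $W_{u-1}$, the position $W_u$ has two possible values. Fano's inequality and the chain rule give
\[
H(W^k|U)/k\le\E H_b(\min(e,\tfrac12)),\qquad H(X^{[m]}|Y)/m\le\E\,[H_b(f)+f\ln|\X|].
\]
Where $e>\kappa$ or $f>\kappa$, the contribution is $O(\Delta)$. Elsewhere use $H_b(x)\le x\ln(1/\Delta)+\Delta$. By (\ref{eq:ef}) and $v\le1$,
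\[
\frac{I(W^k;U)}k+v\,\frac{I(X^{[m]};Y)}m\ge H_0-F(\Delta),\qquad F(\Delta):=\frac\Delta c\ln\frac1\Delta+C_1\Delta,
\]
for a constant $C_1\ge1/c$. The function $F$ is concave and increasing on $[0,1]$. With $\lambda=F'(D)$ we get $J^{k,m}(\lambda)\ge H_0-F(D)+\lambda D$. Theorem~\ref{thm:static} then gives $R_\infty(D)\ge H_0-F(D)$.
\end{IEEEproof}

\begin{remark}
The right side of (\ref{eq:old}) is $H_0-(1-2p_W)D\ln(1/D)+O(D)$. It has the correct limit at $D=0$, as observed in \cite{CDV}, but $1-2p_W<1<1/c$. For a wall of fair bits the true coefficient is $2$, whatever the value of $p_W\in(0,1/2]$.
\end{remark}

\section{Information Rates for Dynamic Reality}\label{sec:dyn}

\subsection{Model}

Now let the reality be a stationary Gaussian field with mean zero and variance one. Let $\delta$ be squared error, let the increments be stationary, and fix $0<D<1$. Given $W$, the vector $V^T$ is Gaussian with some covariance $K=K_W$. Define the water level $\theta=\theta_{L,T}$ by
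\[
\E\Tr\min(\theta,K)=TL^dD .
\]
The conditional rate-distortion function, with $W$ known at both ends, is \cite{Berger,Gray73}
\[
R_{V^T|W^T}(D)=\frac1{2T}\,\E\Tr\ln^+(K/\theta).
\]
By subadditivity it has a limit $R_{L|W}(D)$ as $T\to\infty$. Gray's inequalities state that
\begin{equation}\label{eq:gray}
R_{V^T|W^T}(D)\le R_{V^T}(D)\le R_{V^T|W^T}(D)+H(W^T)/T .
\end{equation}

We consider two settings.
\begin{itemize}
\item[(A)] The field has a continuous space-time spectral density $S(\omega_0,\omega)$. With $\theta_\infty$ defined by $\int\min(\theta_\infty,S)=D$, the function
\[
r(x)=\int(S-\theta_\infty)^+e^{\ii(\omega_0+\omega\cdot x)},\qquad x\in\Z^d,
\]
is not identically zero.
\item[(B)] The reality is a static i.i.d. wall, $d\ge2$, and the increments are ergodic with nonzero mean. Here we put $r(x)=(1-D)\mathbf 1\{x=0\}$.
\end{itemize}
The condition in (A) says that consecutive frames of the water-filling reproduction of the field are correlated. Setting (B) is static, but it belongs here because the rate of new scene information again grows with $L$.

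\subsection{Lossy information rates}

In both settings the scene costs far more than the motion. A code within a bounded number of nats per frame of the conditional optimum must then be very close to the water-filling code. We show that block matching on its output recovers the trajectory. The code therefore carries the whole entropy of the motion, whether or not it was designed to.

\begin{theorem}\label{thm:dyn}
In settings (A) and (B), as $L\to\infty$,
\[
R_L(D)=R_{L|W}(D)+h_W+o(1).
\]
\end{theorem}

\begin{IEEEproof}
The upper bound is (\ref{eq:gray}). For the lower bound write $V=V^T$, and let $y$ be a code with distortion at most $D$. We may assume that
\begin{equation}\label{eq:near}
I(V;y)\le TR_{V^T|W^T}(D)+H(W^T),
\end{equation}
since otherwise there is nothing to prove. Limits are taken as $T\to\infty$ and then $L\to\infty$, and they are uniform in $y$.

\emph{Step 1: the water-filling covariance determines the motion.} Let $\hat K=(K-\theta)^+$. For a lag $u\in\Z^d$ and videos $a,b$, define
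\[
C_t^u(a,b)=L^{-d}\sum_{j}a_{t-1}(j+u)\,b_t(j),\qquad
c_t^u=L^{-d}\sum_j\hat K_{(t-1,j+u),(t,j)} .
\]
The sums are over those $j$ for which $j$ and $j+u$ lie in $\Lambda$. We claim that
\begin{equation}\label{eq:claim}
\theta/L^d\to0,\qquad \avg_t\E\,|c_t^u-r(N_t-u)|\to0\quad\text{for each }u .
\end{equation}

In (A), $K$ is the convolution operator with symbol $S$, restricted to the set of visible space-time points. Let $F$ be continuous and $\epsilon>0$. Approximate $F$ uniformly by a polynomial and $S$ by a trigonometric polynomial. A polynomial in an operator of finite range has finite range. So there is $\ell$ such that, at points farther than $\ell$ from the complement of the visible set, the entries of $F(K)$ are within $\epsilon$ of the corresponding Fourier coefficients of $F(S)$. The other points form a fraction $O(\ell/L+\ell/T)$ of the total, since the steps are bounded. Taking $F=\min(\theta',\cdot)$ for fixed $\theta'$ shows that $\theta\to\theta_\infty$. Taking $F=(\cdot-\theta_\infty)^+$ then gives (\ref{eq:claim}).

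In (B), $K$ is a direct sum of all-ones matrices, one for each visible site. If a site is seen in $m$ frames, the entries of $\hat K$ in its block are $(1-\theta/m)^+$. Let $m_{t,j}$ be this count for pixel $j$ of frame $t$. For $x\in(0,1)^d$, let $\ell(x)$ be the length of $\{z\in\mathbb R:x-z\,\E N_1\in[0,1]^d\}$. Apply the ergodic theorem forward and backward in time. It shows that $m_{t,j}/L-\ell(j/L)\to0$ in probability for uniform $(t,j)$. The equation for $\theta$ reads $\avg_{t,j}\E\min(1,\theta/m_{t,j})=D$. So $\theta/L$ tends to the solution $\theta_0$ of $\int\min(1,\theta_0/\ell(x))\,dx=D$. Thus $\theta=o(L^d)$, because $d\ge2$. Moreover $c_t^u=0$ unless $u=N_t$, and in that case $c_t^u$ tends in mean to $\int(1-\theta_0/\ell)^+=1-D$. This proves (\ref{eq:claim}).

\emph{Step 2: the code is close to the water-filling code.} Put $A=\min(I,K/\theta)$, and let $\mathsf D$ be the expected relative entropy of the conditional law of $V$ given $(y,W)$ with respect to $\mathcal N(Ay,\theta A)$. Then
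\begin{equation}\label{eq:id}
I(V;y|W)+\frac{\E|V-y|^2}{2\theta}
=TR_{V^T|W^T}(D)+\frac{TL^dD}{2\theta}+\mathsf D+\frac{\E\,y^{\mathsf T}(I-A)y}{2\theta}.
\end{equation}
To check this, fix $W$ and work in an eigenbasis of $K$. For an eigenvalue $\kappa>0$, let $a=\min(1,\kappa/\theta)$. The log-density ratio of $\mathcal N(ay,\theta a)$ to $\mathcal N(0,\kappa)$ at $V$, plus $(V-y)^2/(2\theta)$, equals
\[
\frac12\ln\frac\kappa\theta+\frac{V^2}{2\kappa}\quad\text{if }\kappa>\theta,\qquad
\frac{V^2+(1-a)y^2}{2\theta}\quad\text{if }\kappa\le\theta .
\]
A zero eigenvalue contributes $y^2/(2\theta)$. Summing and taking expectations gives (\ref{eq:id}).

Since $I(V;y|W)\le I(V;y)$, (\ref{eq:near}) shows that the last two terms of (\ref{eq:id}) add up to at most $H(W^T)$. Talagrand's inequality \cite{Tal} states that a law $\nu$ can be coupled to a Gaussian law $\gamma$ of covariance at most $\theta I$ with mean squared distance at most $2\theta$ times the relative entropy of $\nu$ with respect to $\gamma$. Apply it conditionally on $(y,W)$. We obtain $\zeta$, with conditional law $\mathcal N(0,\theta A)$ given $(y,W)$, such that $\E|V-Ay-\zeta|^2\le2\theta\mathsf D$. As $(I-A)^2\le I-A$,
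\begin{equation}\label{eq:close}
\avg_t\E\|V_t-y_t-\zeta_t\|^2\le\frac{4\theta H(W^T)}{TL^d}\le\frac{4\theta d\ln(2B+1)}{L^d}\to0 .
\end{equation}

\emph{Step 3: block matching.} By (\ref{eq:close}) and the Cauchy--Schwarz inequality,
\[
\avg_t\E\,|C_t^u(V,V)-C_t^u(y+\zeta,y+\zeta)|\to0 .
\]
Given $W$, the covariance of two consecutive frames of $V$ has bounded operator norm: at most $\max S$ in (A), and at most $2$ in (B). The same holds for $\zeta$, since $\theta A\le K$. Hence $C_t^u(V,V)$ and $C_t^u(\zeta,\zeta)$ have conditional variances $O(L^{-d})$. Their conditional means differ by $c_t^u$, because $K-\theta A=\hat K$.

Given $(y,W)$, the terms $C_t^u(y,\zeta)$ and $C_t^u(\zeta,y)$ are centered. Their variances are at most a constant times $L^{-d}(\|y_{t-1}\|^2+\|y_t\|^2)$, and $\avg_t\E\|y_t\|^2\le4$. Together with (\ref{eq:claim}), these facts give
\[
\avg_t\E\,|C_t^u(y,y)-r(N_t-u)|\to0\qquad\text{for each }u .
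\]

The function $r$ is square summable and nonzero, so its translates are distinct. A fixed finite set of lags therefore separates the functions $u\mapsto r(x-u)$ for $x\in\{-B,\dots,B\}^d$. Estimate $N_t$ by the $x$ that best fits $C_t^u(y,y)$ on those lags. This estimate depends only on $y$, and its average error probability tends to zero. Fano's inequality gives $H(W^T|y)/T\to0$. Finally,
\[
I(V;y)=I(W;y)+I(V;y|W)\ge H(W^T)-H(W^T|y)+TR_{V^T|W^T}(D).
\]
Divide by $T$ and pass to the limit.
\end{IEEEproof}

\begin{example}[AR(1) reality]
Let the sites evolve as independent Gaussian AR(1) processes with coefficient $0<\rho<1$, as in \cite{CDV}. Then
\[
S(\omega_0,\omega)=\frac{1-\rho^2}{1-2\rho\cos\omega_0+\rho^2}
\]
is strictly decreasing in $\omega_0\in[0,\pi]$, so $r(0)>0$ for every $0<D<1$. For the Bernoulli walk, Theorem~\ref{thm:dyn} gives
\[
R_L(D)=R_{L|W}(D)+H_b(p_W)+o(1)\qquad\text{for all }0<D<1 .
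\]
For $\rho=0.99$, the range $D<(1-\rho)/(1+\rho)$ covers only signal-to-noise ratios above $23$~dB. The formula above holds at every positive signal-to-noise ratio.
\end{example}

\begin{remark}
The proof needs the water level to be small compared with the number of pixels in a frame. For a static white wall with $d=1$ and $v>0$, each site is seen about $L/v$ times, and the water level is of order $L$. This is where (\ref{eq:close}) fails and lossy motion coding gains. For a static white Gaussian wall seen along a random walk on $\Z^2$ with bounded steps, Theorem~\ref{thm:gauss} covers zero drift and Theorem~\ref{thm:dyn} covers nonzero drift.
\end{remark}

\section{Conclusion}\label{sec:conc}

For large frames, the division of a video code into motion and picture data loses nothing in the models studied here. The right way to share the bits depends on how fast new scene information arrives. In the Gaussian settings where that rate grows with the frame size, the motion should be sent exactly, and it adds its full entropy to the rate. When the scene rate is comparable to the motion rate, as in the static model of \cite{CDV}, the motion should be sent with loss. A Gaussian scene should then be coded for the blurred spectrum that the decoder can use.

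Three problems remain. Our formulas are limits in $L$, and we have not determined $R_L(D)$ for a fixed small window. For the Bernoulli walk, the motion part of Theorem~\ref{thm:gauss} is a limit of finite problems with error $O(\ln k/k)$, and we know no closed form for it. Finally, when $1-\rho$ is of order $1/L$ and $d=1$, motion, new sites and scene changes all cost comparable rates. Theorem~\ref{thm:sep} shows that separation still holds in that regime, but we have not found the optimal allocation.

\begin{thebibliography}{99}

\bibitem{AB} E.~H. Adelson and J.~R. Bergen, ``The plenoptic function and the elements of early vision,'' in \emph{Computational Models of Visual Processing}. MIT Press, 1991.

\bibitem{CDV} A.~L. da~Cunha, M.~N. Do, and M.~Vetterli, ``On the information rates of the plenoptic function,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~3, 2010; arXiv:0711.2104.

\bibitem{G87} B.~Girod, ``The efficiency of motion-compensating prediction for hybrid coding of video sequences,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~5, no.~7, 1987.

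\bibitem{G00} B.~Girod, ``Efficiency analysis of multihypothesis motion-compensated prediction for video coding,'' \emph{IEEE Trans. Image Process.}, vol.~9, no.~2, 2000.

\bibitem{G94} B.~Girod, ``Rate-constrained motion estimation,'' in \emph{Proc. SPIE Visual Communications and Image Processing}, 1994.

\bibitem{RN} J.~Ribas-Corbera and D.~L. Neuhoff, ``Optimizing motion-vector accuracy in block-based video coding,'' \emph{IEEE Trans. Circuits Syst. Video Technol.}, vol.~11, no.~4, 2001.

\bibitem{ST} A.~Secker and D.~Taubman, ``Highly scalable video compression with scalable motion coding,'' \emph{IEEE Trans. Image Process.}, vol.~13, no.~8, 2004.

\bibitem{IHA} M.~Irani, S.~Hsu, and P.~Anandan, ``Video compression using mosaic representations,'' \emph{Signal Process.: Image Commun.}, vol.~7, 1995.

\bibitem{GH} J.~D. Gibson and J.~Hu, ``Rate distortion bounds for voice and video,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~10, no.~4, pp.~379--514, 2013.

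\bibitem{CCK} L.~Cai, J.~Chen, and A.~Khisti, ``Neural video coding under limited delay: Theoretical optimality and system design,'' arXiv:2610.25729, 2026.

\bibitem{Gray73} R.~M. Gray, ``A new class of lower bounds to information rates of stationary sources via conditional rate-distortion functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

\bibitem{Prism} B.~Park, C.~Park, Y.~Park, and N.~Lee, ``PrismQuant: Rate-distortion-optimal vector quantization for Gaussian-mixture sources,'' arXiv:2605.15507, 2026.

\bibitem{WG} W.~Wang and D.~G\"und\"uz, ``Rate-distortion theory of Gaussian mixtures via posterior label sampling,'' arXiv:2610.15549, 2026.

\bibitem{Mon} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{RT} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM--SIAM Symp. Discrete Algorithms}, 2012.

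\bibitem{JKR} V.~Jain, F.~Koehler, and A.~Risteski, ``Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: A unified perspective,'' arXiv:1808.07226, 2018.

\bibitem{Berger} T.~Berger, \emph{Rate Distortion Theory: A Mathematical Basis for Data Compression}. Prentice-Hall, 1971.

\bibitem{LEG} C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol.~43, 1986.

\bibitem{Tal} M.~Talagrand, ``Transportation cost for Gaussian and other product measures,'' \emph{Geom. Funct. Anal.}, vol.~6, 1996.

\end{thebibliography}

\end{document}
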